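\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\Hei}{\mathbb{H}_1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bd}{\partial}
\newcommand{\bdyP}{\partial_{\rm P}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Prime ends in Carnot groups and the sharp form of the Carath\'eodory extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
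\maketitle

\begin{abstract}
We characterize the domains with finite first Betti number in a Carnot group for which Carath\'eodory's extension theorem holds for quasiconformal mappings and N\"akki's prime ends: their boundaries are weakly flat and have no isolated points. This condition is sufficient for every domain. We also prove the Lindel\"of theorem on principal points and the Tsuji theorem in uniform domains with no extra assumption on the mapping, and answer a question of Adamowicz and Warhurst in the negative.
\end{abstract}

\section{Introduction}

Carath\'eodory~\cite{car} proved that a conformal mapping of the disk extends to a homeomorphism of the closed disk onto the prime end closure of its image. N\"akki~\cite{na} defined prime ends in $\R^n$ by means of the conformal modulus and obtained the same conclusion for quasiconformal mappings of collared domains, whose boundaries can be locally flattened by quasiconformal maps. Adamowicz--Warhurst~\cite[Theorem 3.7]{aw} carried this theorem over to the Heisenberg group $\Hei$. Their collars are uniform domains which are quasiconformally equivalent to a ball.

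Later work either keeps the collars, as in Kovtonyuk--Ryazanov~\cite{kovr}, or uses a different boundary. For the metric prime ends of Adamowicz--Bj\"orn--Bj\"orn--Shanmugalingam~\cite{abbs}, extension theorems are due to Adamowicz~\cite{ad} and Kline--Lindquist--Shanmugalingam~\cite{kls}. These prime ends are not conformally invariant, so for quasiconformal mappings both domains have to be restricted. For the capacity boundary see Vodopyanov--Molchanova~\cite{vm}.

In this work we keep the prime ends of \cite{na,aw} and ask for which domains the extension theorem is true. Our main result, Theorem~\ref{thm-main}, says that in every Carnot group \emph{a quasiconformal map from a domain whose boundary is weakly flat and has no isolated points extends to a homeomorphism between the closure of the domain and the prime end closure of its image}, and that \emph{this condition is also necessary if the domain has finite first Betti number}. In particular, the problem is settled for simply connected domains. The topological assumption in the converse cannot be omitted (Example~\ref{ex-cones}), but it is needed only because cross-sets are required to be connected. Without that requirement the characterization holds for all domains.

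Sufficiency is proved in Section~\ref{sec-pe}, along the lines of \cite{na,aw}. The harder part is necessity, proved in Section~\ref{sec-nec}. It rests on the fact that, for domains locally connected at the boundary, the qualitative flatness condition of V\"ais\"al\"a~\cite[Section 17]{va} and N\"akki~\cite{na1} improves to the weak flatness of Martio--Ryazanov--Srebro--Yakubov~\cite{mrsy}. To our knowledge this fact and the characterization are new also in $\R^n$.

Section~\ref{sec-bdry} concerns cluster sets. The Lindel\"of theorem on principal points is due to Gehring~\cite{ge} and N\"akki~\cite{na} for Euclidean balls. For a ball $B\subset\Hei$ it is given in \cite[Theorem 5.2]{aw} at almost every boundary point, for bounded maps satisfying
\begin{equation}\label{eq-aw}
 \diam f(\bd B(x,r)\cap B)\to0\quad\text{as }r\to0,
\end{equation}
and it is asked there whether \eqref{eq-aw} always holds. In Theorem~\ref{thm-lind} we show that \emph{the principal set equals the nontangential cluster set at every boundary point, for every quasiconformal map of a uniform domain without isolated boundary points}. Related results on nontangential limits of monotone Sobolev functions are due to Futamura--Shimomura~\cite{fs}. In Theorem~\ref{thm-ex} we show that \eqref{eq-aw} can fail. Finally, Theorem~\ref{thm-tsuji} removes the assumptions on the image domain and on compactness from the Tsuji theorem \cite[Theorem 5.3]{aw}. Two auxiliary constructions are placed in the Appendix.

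\section{Preliminaries}

In this section we fix the notation and list the modulus estimates used below.

\subsection{Carnot groups and quasiconformal mappings}

Let $\G$ be a Carnot group of topological dimension $n\ge2$ and homogeneous dimension $Q$, with sub-Riemannian distance $d$ and Haar measure $\lambda$. Its one-point compactification $\hG$ is an $n$-sphere. The function $\sigma(x)=(1+d(0,x))^{-2}$ belongs to $L^Q(\G)$, and the distance $q(x,y)=\inf_\ga\int_\ga\sigma\,dl$ extends to a geodesic metric on $\hG$. Balls, diameters and distances refer to $q$ unless they carry a subscript. Closures and boundaries are taken in $\hG$. For sets $S_k$ we write $S_k\to b$ if each neighborhood of $b$ contains $S_k$ for all large $k$.

Throughout, $\Om\subset\G$ is a domain, $x_0\in\Om$ is a base point, $\cl S=\overline S\cap\Om$, and $\|\cdot\|$ is the norm of $L^Q(\Om)$. For $E,F\subset\Om$ we denote by $M(E,F)$ the $Q$-modulus of the family of curves joining $E$ and $F$ in $\Om$. Constant curves are allowed, so $M(E,F)=\infty$ if $E\cap F\ne\emptyset$. A homeomorphism between domains in $\G$ is \emph{quasiconformal} if it changes the $Q$-modulus of every curve family by at most a fixed factor. This agrees with the metric definition, see \cite[Section 9]{hkst}.

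Let $\D$ be the class of locally Lipschitz functions $u:\Om\to\R$ with $\|\nabla u\|<\infty$. Here $|\nabla u|$ is the pointwise Lipschitz constant with respect to $d$. It is a locally bounded upper gradient and equals the norm of the horizontal gradient a.e. A $q$-Lipschitz function satisfies $|\nabla u|\le C\sigma$, and so belongs to $\D$.

In $\Hei$ we use the coordinates $(z,t)$, $z=x+iy$, of \cite{aw}, the gauge $|(z,t)|=(|z|^4+t^2)^{1/4}$ and the associated Heisenberg distance, with balls $B_H$. This is the distance meant in \eqref{eq-aw}.

\subsection{The modulus and the Loewner condition}

We call $\Om$ a \emph{Loewner domain} if there is a decreasing function $\Psi>0$ such that
\begin{equation}\label{eq-loew}
 M(E,F)\ge\Psi\Big(\frac{\dist_d(E,F)}{\min\{\diam_dE,\diam_dF\}}\Big)
\end{equation}
for all disjoint nondegenerate continua $E,F\subset\Om$. One may then assume that $\Psi(t)\to\infty$ as $t\to0$, see Heinonen--Koskela~\cite[Theorem 3.6]{hk}. The group $\G$ and all its uniform subdomains are Loewner, see \cite{hk} and Bonk--Heinonen--Koskela~\cite[Chapter 6]{bhk}. We use the following four facts.

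\begin{itemize}
\item[(M1)] For a Borel function $\rho\ge0$ let $d_\rho(E,F)$ be the infimum of $\int_\ga\rho\,dl$ over rectifiable curves joining $E$ and $F$ in $\Om$. If $M(E,F)>(\|\rho\|/\eta)^Q$, then $d_\rho(E,F)<\eta$.
\item[(M2)] For $r\ge2s$, the curves joining $\overline{B_d(p,s)}$ to $\G\setminus B_d(p,r)$ have modulus at most $C(\log(r/s))^{1-Q}$. For all $p\in\hG$ and $r,\eps>0$ there is a $q$-Lipschitz function $\psi:\hG\to[0,1]$, supported in $B(p,r)$ and equal to $1$ near $p$, with $\|\nabla\psi\|_{L^Q(\G)}<\eps$.
\item[(M3)] If $E,F\subset\Om$ are compact and $M(E,F)<L$, then there is $u\in\D$ with $0\le u\le1$, $u=1$ on $E$, $u=0$ on $F$ and $\|\nabla u\|^Q<L$.
\item[(M4)] For a compact set $K\subset\Om$ and $\delta,L>0$ there is $\eps>0$ such that $M(E,F)\ge L$ whenever continua $E,F\subset\Om$ of diameter at least $\delta$ meet the same ball $B(p,\eps)$ with $p\in K$.
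\end{itemize}

Fact (M1) is immediate from the definition of the modulus, (M2) is the standard logarithmic cut-off, and (M3) is due to Kallunki--Shanmugalingam~\cite{ks}. For (M4), fix a small $r$ with $B_d(p,2r)\subset\Om$ for all $p\in K$, and apply the Loewner property of $\G$ to subcontinua of $E$ and $F$ in $\overline{B_d(p,r)}$. By (M2), the curves which leave $B_d(p,2r)$ contribute at most a constant.

\section{Prime ends and the extension theorem}\label{sec-pe}

In this section we recall the prime ends, express the extension property in terms of chains and state the main theorem. We then prove its sufficiency part.

\subsection{Prime ends according to N\"akki}

\begin{defn}[cf. {\cite[Definitions 3.1--3.4]{aw}}]
A \emph{cross-set} is a connected, relatively closed set $E\subset\Om$ such that $\overline E$ meets $\bd\Om$ and $\Om\setminus E$ has exactly two components, the boundaries of which both meet $\bd\Om$. A sequence $\{E_k\}$ of cross-sets is a \emph{chain} if $E_{k-1}$ and $E_{k+1}$ lie in different components of $\Om\setminus E_k$. We write $D_k$ for the component containing $E_{k+1}$ and $O_k$ for the other one. The chain is \emph{prime} if
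\[
 M(E_k,E_{k+1})<\infty\ \text{ for all }k,\qquad \lim_{k\to\infty}M(E_k,F)=0\ \text{ for every continuum }F\subset\Om.
\]
Its \emph{impression} is $\bigcap_k\overline{D_k}$. Prime chains $\{E_k\}$ and $\{E_l'\}$ are \emph{equivalent} if each $D_k$ contains all but finitely many $E_l'$, and conversely. The equivalence classes are the \emph{prime ends} and form the set $\bdyP\Om$.
\end{defn}

If cross-sets are not required to be connected, we speak of \emph{generalized} prime ends. Everything in this section applies to both notions.

The connected set $O_k$ misses $E_{k+1}$ and has a boundary point in $E_k\subset O_{k+1}$. Hence, for a prime chain,
\begin{equation}\label{eq-nest}
 \Om\setminus D_k\subset O_{k+1}\qquad\text{and}\qquad M(O_k,D_{k+1})\le M(E_k,E_{k+1})<\infty.
\end{equation}
A continuum which meets $O_1$ misses $E_k$ for large $k$. So every compact subset of $\Om$ lies in $O_k$ for large $k$, and the impression is a nonempty connected subset of $\bd\Om$. If $\{E_l'\}$ is an equivalent chain, then for large $l$ the set $O_{k+1}$ misses $E_l'$ and meets $O_l'$, whence $D_l'\subset D_k$.

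For an open set $U\subset\Om$ let $U^*$ consist of $U$ and all prime ends with $D_k\subset U$ for large $k$. As in \cite{na} and in the proof of \cite[Theorem 3.1]{aw}, the sets $U$ and $U^*$ form a base of the topology of $\Om\cup\bdyP\Om$. All these notions are quasiconformally invariant. Thus a quasiconformal map of $\Om$ onto $\Om'$ extends to a homeomorphism of $\Om\cup\bdyP\Om$ onto $\Om'\cup\bdyP\Om'$.

\subsection{Canonical chains}

We say that $W\subset\Om$ \emph{surrounds} $b\in\overline\Om$ if $W\supset\Om\cap B(b,r)$ for some $r>0$. The domain is \emph{locally connected at the boundary} if every neighborhood of every $b\in\bd\Om$ contains a connected open set surrounding $b$. In that case every sequence in $\Om$ converging to $b$ lies on an \emph{end-cut at $b$}, that is, on a curve $\ga:[0,1)\to\Om$ with $\ga(t)\to b$ as $t\to1$.

\begin{defn}
A prime chain is \emph{canonical at} $b\in\bd\Om$ if $D_k\to b$ and every $D_k$ surrounds $b$.
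\end{defn}

\begin{lem}\label{lem-crit}
A quasiconformal map of $\Om$ onto $\Om'$ extends to a homeomorphism $\overline\Om\to\Om'\cup\bdyP\Om'$ if and only if every point of $\bd\Om$ has a canonical chain and every prime chain in $\Om$ is canonical. In this case $\Om$ is locally connected at the boundary and $\bd\Om$ has no isolated points.
\end{lem}

\begin{proof}
By invariance it suffices to consider the identity. If it extends to a homeomorphism $h$ and $h(b)=[E_k]$, then the sets $h^{-1}(D_k^*)$ form a neighborhood base at $b$. So $\{E_k\}$ is canonical at $b$. The sets $D_k$ show that $\Om$ is locally connected at $b$, and the sets $\overline{E_k}$ contain boundary points different from $b$ and tending to $b$.

Conversely, canonical chains are equivalent exactly when they belong to the same point, so they define a bijection $h:\overline\Om\to\Om\cup\bdyP\Om$. We have $h^{-1}(U^*)=\overline\Om\setminus\overline{\Om\setminus U}$, and these sets form a base for $\overline\Om$. Hence $h$ is a homeomorphism.
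\end{proof}

\begin{lem}\label{lem-can}
Let $\Om$ be locally connected at the boundary and let $b$ be a non-isolated point of $\bd\Om$.
\begin{itemize}
\item[(a)] Let $E_k\to b$ be connected, relatively closed sets whose closures meet $\bd\Om$. Suppose that $\Om\setminus E_k$ has exactly two components, one containing $x_0$ and the other surrounding $b$. Then a subsequence of $\{E_k\}$ is a canonical chain at $b$.
\item[(b)] There is a canonical chain at $b$.
\end{itemize}
\end{lem}

\begin{proof}
By compactness of $\overline\Om$, the set $\Om\setminus B(b,r)$ is covered by finitely many connected subsets of $\Om$ whose closures miss $b$. Join them to $x_0$ by paths. This shows:
\begin{equation}\label{eq-top}
 \text{if }S_k\to b\text{ and }O_k\text{ is the component of }\Om\setminus S_k\text{ containing }x_0,\text{ then }\Om\setminus O_k\to b.
\end{equation}

(a) By \eqref{eq-top}, $E_k$ is a cross-set for large $k$, and the components $D_k$ surrounding $b$ tend to $b$. Choose $s_k$ with $\Om\cap B(b,2s_k)\subset D_k$ and pass to a subsequence with $E_{k+1}\cup D_{k+1}\subset B(b,s_k)$. This is a chain. The density $\sigma/s_k$ gives $M(E_k,E_{k+1})<\infty$, and (M2) gives $M(E_k,F)\to0$.

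(b) Let $r<q(x_0,b)$. Choose $s<r$ and a connected open set $W$ with $\Om\cap B(b,2s)\subset W\subset\Om\cap B(b,r)$. Cover $\Om\cap\{q(\cdot,b)=s\}$ by finitely many connected subsets of $W$ whose closures miss $b$, and take an end-cut in $W$ at a boundary point other than $b$. Join all these sets by finitely many paths in $W$, and let $S$ be the relative closure of the union. Then $b\notin\overline S$, so a component $D$ of $\Om\setminus S$ surrounds $b$. It differs from the component $O$ containing $x_0$. The set $E=\Om\setminus(O\cup D)$ is connected, being the union of $S$ and some of its complementary components. By \eqref{eq-top}, $E\to b$ as $r\to0$, and (a) applies.
\end{proof}

\subsection{Weakly flat boundaries}

\begin{defn}[cf. \cite{mrsy}]
The boundary of $\Om$ is \emph{weakly flat at} $b$ if for all $r,L>0$ there is $s\in(0,r)$ such that $M(E,F)\ge L$ for all continua $E,F\subset\Om$ each of which meets both $B(b,s)$ and $\Om\setminus B(b,r)$. It is \emph{weakly flat} if this holds at every $b\in\bd\Om$.
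\end{defn}

\begin{lem}\label{lem-wf}
If the impression of a prime chain contains a point $b$ at which $\bd\Om$ is weakly flat, then the chain is canonical at $b$.
\end{lem}

\begin{proof}
Two subdomains with $b$ in their closures contain paths from fixed points to every neighborhood of $b$. So the modulus between them is infinite. By \eqref{eq-nest} we get $b\notin\overline{O_k}$ for all $k$, and therefore every $D_k$ surrounds $b$.

Suppose that no $D_k$ lies in $B(b,r)$. Take $s$ corresponding to $r$ and $L=1$, and a path $F\subset\Om$ from $B(b,s)$ to $\Om\setminus B(b,r)$. Each $D_k$ contains such a path as well, so $M(F,D_k)\ge1$. But $F\subset O_k$ for large $k$, and then $M(F,D_k)\le M(F,E_k)\to0$, a contradiction.
\end{proof}

\begin{thm}[The Carath\'eodory theorem]\label{thm-main}
For a domain $\Om\subset\G$ consider the following conditions.
\begin{itemize}
\item[(A)] $\bd\Om$ has no isolated points and is weakly flat.
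\item[(B)] $\bd\Om$ has no isolated points, $\Om$ is locally connected at the boundary, and $M(E,F)=\infty$ for all subdomains $E,F\subset\Om$ with $\overline E\cap\overline F\cap\bd\Om\ne\emptyset$.
\item[(C)] Every (equivalently, some) quasiconformal map $f$ of $\Om$ onto a domain $\Om'\subset\G$ extends to a homeomorphism $\tilde f:\overline\Om\to\Om'\cup\bdyP\Om'$.
\end{itemize}
Then (A) and (B) are equivalent and imply (C). If $\dim H_1(\Om;\mathbb Q)<\infty$, then all three conditions are equivalent. For generalized prime ends they are equivalent for every domain.
\end{thm}

\begin{proof}[Proof that (A) implies (B) and (C)]
Weak flatness implies local connectedness, see \cite[Chapter 13]{mrsy}. We recall the reason. For small $r$ take $L>(\|\sigma\|/r)^Q$ and the corresponding $s$. Join two points of $\Om\cap B(b,s)$ to $\{q(\cdot,b)=r\}$ by paths in $\Om\cap\overline{B(b,r)}$. By (M1) these paths are joined in $\Om$ by a curve of $q$-length less than $r$. So one component of $\Om\cap B(b,2r)$ surrounds $b$.

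The rest of (B) was noted in the proof of Lemma~\ref{lem-wf}. Condition (C) follows from Lemmas~\ref{lem-crit}, \ref{lem-can}(b) and~\ref{lem-wf}.
\end{proof}

\begin{rem}\label{rem-ex}
By \eqref{eq-loew}, Loewner domains have weakly flat boundaries, also at $\infty$. Since weak flatness is a local property, it holds for all domains which coincide with a uniform domain near each boundary point. This covers the bounded collared domains of \cite{aw}, a collar at $b$ being understood to surround $b$. It also covers all bounded smooth domains in $\Hei$, which are uniform by Monti--Morbidelli~\cite{mm}. The boundary need not be a surface: a Heisenberg ball with a Cantor set of capacity zero removed satisfies (A).
\end{rem}

\section{Necessity of weak flatness}\label{sec-nec}

In this section we complete the proof of Theorem~\ref{thm-main}. Both remaining implications pass through the following notion.

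\begin{defn}
The domain $\Om$ is \emph{split at} $b\in\bd\Om$ if there are $u\in\D$, an end-cut $\alpha$ at $b$ and a connected set $E\subset\Om$ with $b\in\overline E$ such that $\sup_Eu<\inf_\alpha u$.
\end{defn}

\subsection{Domains which are nowhere split}

\begin{thm}\label{thm-split}
If $\Om$ is locally connected at the boundary and is not split at any boundary point, then $\bd\Om$ is weakly flat.
\end{thm}

Throughout this subsection $\Om$ satisfies the assumptions of Theorem~\ref{thm-split}. A \emph{patch} at $p\in\overline\Om$ is a pair $(W,\psi)$, where $\psi$ is as in (M2) and $W\subset\Om$ is a connected open set which surrounds $p$ and on which $\psi=1$. There are patches with arbitrarily small support and arbitrarily small $\|\nabla\psi\|$. They allow us to connect, at a small cost in energy, two sets that come close to $p$.

\begin{lem}\label{lem-big}
For all $\delta,L>0$ there is a compact set $K\subset\Om$ such that $M(C,K)\ge L$ for every continuum $C\subset\Om$ with $\diam C\ge\delta$.
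\end{lem}

\begin{proof}
Exhaust $\Om$ by compact sets $K_k\subset\operatorname{int}K_{k+1}$. Suppose that there are continua $C_k$ with $\diam C_k\ge\delta$ and $M(C_k,K_k)<L$. Then $C_k\cap K_k=\emptyset$, and we may assume that $C_k$ converges in the Hausdorff metric to a nondegenerate continuum $C\subset\bd\Om$. By (M3) there are $v_k\in\D$ with
\[
 0\le v_k\le1,\qquad v_k=1\text{ on }C_k,\qquad v_k=0\text{ on }K_k,\qquad\|\nabla v_k\|^Q<L.
\]
Note that $\|\sigma v_k\|\to0$. We show that $\Om$ is split at some point.

\smallskip
\emph{Case 1: $\liminf_kM(C_k,K_j)=0$ for every $j$.} Passing to a diagonal subsequence of the $C_k$ and choosing $v_k$ anew, we may assume that $\|\nabla v_k\|\to0$. Take distinct $b,c\in C$, an end-cut $\alpha$ at $b$, and a patch $(W,\psi)$ at $c$ whose support misses $\overline\alpha$. For $j>1/\dist(W,\alpha)$ put $\phi_j=\min\{1,j\dist(\cdot,\alpha)\}$. Choose $k_j\ge j$ such that $C_{k_j}$ meets both $W$ and $B(b,1/j)$, and
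\[
 \|\nabla(\phi_jv_{k_j})\|\le\|\nabla v_{k_j}\|+j\|\sigma v_{k_j}\|\le2^{-j}.
\]
Let $E_j$ be a component of $C_{k_j}\cap\{\phi_j=1\}$ which meets $W$. By the boundary bumping theorem it contains a point $y_j$ with $\dist(y_j,\alpha)=1/j$. These points can accumulate only in $\overline\alpha\cap\bd\Om=\{b\}$. Hence $E=W\cup\bigcup_jE_j$ is connected and $b\in\overline E$. The locally finite sum $\psi+\sum_j\phi_jv_{k_j}$ belongs to $\D$, vanishes on $\alpha$ and is at least $1$ on $E$. Its negative splits $\Om$ at $b$.

\smallskip
\emph{Case 2: $\liminf_kM(C_k,K_j)>0$ for some $j$.} Rename this compact set $K_0$. Passing to a subsequence of the triples $(C_k,K_k,v_k)$, we may assume that $K_0\subset K_1$, that $\inf_kM(C_k,K_0)>0$, that $\|\nabla v_k\|_{L^Q(\Om\setminus K_{k+1})}\le2^{-k}$, and that $|\nabla v_k|^Qd\lambda$ converges weakly to a finite measure $\mu$ on $\overline\Om$.

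We first find an end-cut on which infinitely many $v_k$ are small. List the atoms of $\mu$ in $\bd\Om$, if any, as $p_1,p_2,\dots$, repeating each infinitely often. Let $\xi_i$ be a cut-off at $p_i$ as in (M2), with $\xi_i=0$ on $K_i$ and $\|\nabla\xi_i\|\le2^{-i}$. Set
\[
 \rho=\sigma+\sum_k\frac{|\nabla v_k|}{k}+\sum_i|\nabla\xi_i|.
\]
This function is locally bounded in $\Om$. It belongs to $L^Q$, because $\nabla v_k=0$ a.e. on $K_k$, the sets $K_{k+1}\setminus K_k$ are disjoint, and $\sum k^{-Q}<\infty$. Choose a Borel function $h\ge1$ with $h\rho\in L^Q$ and $h_j:=\inf_{\Om\setminus K_j}h\to\infty$. By (M1) there are a constant $A$ and curves from $K_0$ to points $x_k\in C_k$ whose $h\rho$-lengths are at most $A$. Their parts after the last visit to $K_j$ show that $d_\rho(x_k,K_j)\le A/h_j$ for all $k$ and $j$. Each $K_j$ is compact in the metric $d_\rho$, so $\{x_k\}$ is totally bounded in this metric. Joining the terms of a rapidly Cauchy subsequence, we get a curve $\alpha$ with $\int_\alpha\rho\,dl<\infty$.

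The three terms of $\rho$ now give three conclusions. First, $\alpha$ is an end-cut at a point $b\in C$. Second, $\liminf_k\int_\alpha|\nabla v_k|\,dl=0$. Since $v_k(\alpha(0))=0$ for large $k$, after passing to a subsequence all the functions $w_k=(2v_k-1)_+$ vanish on $\alpha$. Third, $\mu(\{b\})=0$, since otherwise $\int_\alpha|\nabla\xi_i|\,dl\ge1$ for infinitely many $i$.

Choose $r_j\downarrow0$ with $r_1<\delta/2$ and $\mu(\overline{B(b,2r_j)})\le2^{-jQ}$, and points $y_k\in C_k$ with $y_k\to b$. For large $k$ let $C_k^j$ be the component of $C_k\cap\overline{B(b,r_j)}$ containing $y_k$. Then $C_k^{j+1}\subset C_k^j$, and $C_k^j$ contains a point $c_k^j$ at distance $r_j$ from $b$. Along a diagonal subsequence, $c_k^j\to c^j\in C\setminus\{b\}$ for every $j$. Take patches $(W_j,\psi_j)$ at $c^j$ with $\psi_j=0$ on $\alpha\cup K_j$ and $\|\nabla\psi_j\|\le2^{-j}$. Take $q$-Lipschitz functions $0\le\phi_j\le1$, equal to $1$ on $\overline{B(b,r_j)}$ and to $0$ outside $B(b,2r_j)$. Since $\|\sigma w_k\|\to0$,
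\[
 \limsup_{k\to\infty}\|\nabla(\phi_jw_k)\|\le2\,\mu\big(\overline{B(b,2r_j)}\big)^{1/Q}\le2^{1-j}.
\]
Choose $k_j\ge j$ so that $\|\nabla(\phi_jw_{k_j})\|\le2^{2-j}$ and $C_{k_j}^j$ meets both $W_j$ and $W_{j+1}$. Then $E=\bigcup_j(W_j\cup C_{k_j}^j)$ is connected and $b\in\overline E$. The locally finite sum $\sum_j(\psi_j+\phi_jw_{k_j})$ belongs to $\D$, vanishes on $\alpha$ and is at least $1$ on $E$. So $\Om$ is split at $b$.
\end{proof}

\begin{lem}\label{lem-equi}
Let $u_k\in\D$ with $\sup_k\|\nabla u_k\|<\infty$, let $\ga_k$ be paths in $\Om$ with $u_k\le a$ on $\ga_k$, and let $\eta>0$. Then there is an equicontinuous sequence of paths $\ga_k':[0,1]\to(\Om,q)$ such that $\ga_k'$ has the same endpoints as $\ga_k$ and $u_k\le a+\eta$ on $\ga_k'$.
\end{lem}

\begin{proof}
Write $\rho=\sigma+|\nabla u_k|$, so that $\|\rho\|\le A$ with $A$ independent of $k$. The distance $d_\rho(x,y)$ dominates both $q(x,y)$ and $|u_k(x)-u_k(y)|$. Fix $\delta>0$ and $L>(3A/\delta)^Q$. Take $K$ from Lemma~\ref{lem-big} and $\eps$ from (M4), and cover $K$ by $N$ balls of radius $\eps$ centered in $K$.

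Among any $N+1$ continua in $\Om$ of diameter at least $\delta$, two are at $d_\rho$-distance less than $\delta$. Indeed, by (M1) we can attach to each of them a curve of $\rho$-length less than $\delta/3$ which reaches $K$. Two of the enlarged continua meet the same ball. By (M4) and (M1) they are joined by a curve of $\rho$-length less than $\delta/3$.

Now cut an arbitrary path $\ga$ in $\Om$ into consecutive subpaths of diameter $\delta$, the last one possibly smaller. Call two subpaths adjacent if their $d_\rho$-distance is less than $\delta$, and take a shortest sequence of successively adjacent subpaths from the first to the last. Non-consecutive members of this sequence are not adjacent, so it has at most $2N+1$ members. Using pieces of these members, the curves joining them and, if necessary, constant paths, we replace $\ga$ by a path with the same endpoints. The new path consists of exactly $m(\delta)=4N+1$ pieces of diameter at most $\delta$, and stays within $d_\rho$-distance $\delta$ of $\ga$.

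Let $\delta_i=2^{-i}\eta$. Apply this replacement to $\ga_k$ with $\delta_1$, then to each resulting piece with $\delta_2$, and so on up to $\delta_k$, always parametrizing the pieces on intervals of equal length. On the resulting path $\ga_k'$ we have $u_k\le a+\eta$. For $k\ge i$ it maps each of the $m(\delta_1)\cdots m(\delta_i)$ equal subintervals of $[0,1]$ to a set of diameter at most $\delta_i+2\sum_{l>i}\delta_l=3\delta_i$. This gives equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-split}]
Suppose that $\bd\Om$ is not weakly flat at $b_0$. Then there are $r,L>0$ and continua $E_k,F_k$, each meeting $B(b_0,r/(k+1))$ and $\Om\setminus B(b_0,r)$, with $M(E_k,F_k)<L$. Let $u_k$ be given by (M3), with $u_k=1$ on $E_k$ and $u_k=0$ on $F_k$.

\smallskip
\emph{Step 1: two limit paths.} By Lemma~\ref{lem-big} and (M1), there is a compact set $K\subset\Om$ to which all $E_k$ and $F_k$ can be joined by curves of $|\nabla u_k|$-length less than $1/8$. Hence each of the open sets $\{u_k>7/8\}$ and $\{u_k<1/8\}$ contains a path from $K$ to $B(b_0,r/(k+1))$. Apply Lemma~\ref{lem-equi} to $\pm u_k$ and then the Arzel\`a--Ascoli theorem. Along a subsequence we obtain paths $\alpha_k$ in $\{u_k\ge3/4\}$ and $\beta_k$ in $\{u_k\le1/4\}$ which converge uniformly to paths $\alpha,\beta$ in $\overline\Om$ from $K$ to $b_0$.

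Since $M(\alpha_k,\beta_k)\le2^QL$, (M4) shows that $\alpha$ and $\beta$ have no common point in $\Om$. Let $b\in\bd\Om$ be the first point of $\alpha$ which lies on $\beta$. Stop $\alpha$ and $\beta$ at their first visits to $b$, restrict $\alpha_k$ and $\beta_k$ accordingly, and reparametrize by $[0,1]$. Now $\alpha(s)=\beta(t)$ only for $s=t=1$.

Choose $0=t_0<t_1<\dots$ tending to $1$ such that $\alpha[0,t_j]\cap\alpha[t_{j+1},1]=\emptyset$, and likewise for $\beta$. There are then neighborhoods $U_j$ of $\alpha[t_j,t_{j+1}]$ and $U_j'$ of $\beta[t_j,t_{j+1}]$ in $\hG$ such that $U_j,U_j'\to b$ and
\begin{equation}\label{eq-disj}
 U_i\cap U_j'=\emptyset\ \text{ for all }i,j,\qquad\overline{U_i}\cap\overline{U_j}=\overline{U_i'}\cap\overline{U_j'}=\emptyset\ \text{ for }|i-j|\ge2.
\end{equation}

\smallskip
\emph{Step 2: gluing the functions $u_k$.} Let $0\le\phi_j\le1$ be $q$-Lipschitz, supported in $U_j$ and equal to $1$ near $\alpha[t_j,t_{j+1}]$. Define $\phi_j'$ similarly for $\beta$. The function $g=\sum_j(|\nabla\phi_j|+|\nabla\phi_j'|)$ is locally bounded in $\Om$. Passing to a subsequence and using the Rellich theorem locally, we may assume that $u_k\to u$ a.e., where $u$ has horizontal gradient in $L^Q(\Om)$, and that $|\nabla u_k|^Qd\lambda$ converges weakly to a finite measure $\mu$ on $\overline\Om$. Mollifying $u$ with a locally finite partition of unity, as in the Meyers--Serrin theorem, and truncating, we find $w\in\D$ with $0\le w\le1$ and $g\,|u-w|\in L^Q(\Om)$.

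Take patches $(W_j,\psi_j)$ at $\alpha(t_j)$, supported in $U_j$, with $\|\nabla\psi_j\|\le2^{-j}$. For fixed $j$ we have $|\nabla\phi_j|\,|u_k-u|\to0$ in $L^Q$ by dominated convergence. Hence we can choose $k=k_j$ so large that $\alpha_k[t_j,t_{j+1}]$ runs from $W_j$ to $W_{j+1}$ inside $\{\phi_j=1\}$, and $z_j=\phi_j(u_k-w)_+$ satisfies
\[
 \|\nabla z_j\|^Q\le C(Q)\Big(2^{-j}+\mu(\overline{U_j})+\int_{\Om\cap U_j}\big(|\nabla w|^Q+g^Q|u-w|^Q\big)\,d\lambda\Big).
\]
By \eqref{eq-disj}, each point lies in at most two of the sets $\overline{U_j}$. So the locally finite sum $Z=\sum_j(z_j+\psi_j)$ belongs to $\D$. It vanishes outside $\bigcup_jU_j$, and $w+Z\ge3/4$ on
\[
 \bigcup_j\big(W_j\cup\alpha_{k_j}[t_j,t_{j+1}]\big)\subset\bigcup_jU_j.
\]
The set on the left contains an end-cut at $b$. In the same way, using $\phi_j'(w-u_k)_+$, we get $Z'\in\D$ which vanishes outside $\bigcup_jU_j'$ and satisfies $w-Z'\le1/4$ on an end-cut at $b$ contained in $\bigcup_jU_j'$. By \eqref{eq-disj}, the function $w+Z-Z'$ splits $\Om$ at $b$, a contradiction.
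\end{proof}

\subsection{Prime ends at a split point}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
Suppose that $\Om$ is split at $b$. We normalize so that $u\le0$ on $E$ and $u\ge1$ on $\alpha$. The components of $\{u<1/3\}$ and $\{u>2/3\}$ containing $E$ and $\alpha$ have finite modulus between them, which contradicts (B). Thus (B) implies (A) by Theorem~\ref{thm-split}.

Now assume (C). By Lemma~\ref{lem-crit} and Theorem~\ref{thm-split}, it suffices to construct from $u$, $\alpha$ and $E$ a prime chain which is not canonical. Let
\[
 A_k=\{x\in\Om\cap B(b,1/k):u(x)>1-1/k\},\qquad k\ge2,
\]
and let $G_k$ be the component of $A_k$ containing a tail of $\alpha$. Then $\cl G_{k+1}\subset G_k$. Let $O_k$ be the component of $\Om\setminus\cl G_k$ containing $E$. Since $G_k\to b$, every compact subset of $\Om$ lies in $O_k$ for large $k$. Put $S_k=\Om\cap\bd O_k\subset\bd G_k$, let $D_k$ be the component of $\Om\setminus S_k$ containing $G_k$, and set $E_k=\Om\setminus(O_k\cup D_k)$. The components of $\Om\setminus E_k$ are $O_k$ and $D_k$. Both have $b$ in their closures, and so $b\in\overline{E_k}$ by local connectedness.

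The set $\Om\setminus D_k$ consists of $\cl O_k$ and some components of $\Om\setminus S_k$, so it is connected. It contains $E$ and misses $\cl G_{k+1}$, hence it lies in $O_{k+1}$. Thus $E_k\subset O_{k+1}$ and $E_{k+1}\subset D_k$. A curve from $E_k$ to $E_{k+1}$ starts outside $G_k$ and meets $S_{k+1}\subset\cl G_{k+1}$. So it meets both $\Om\setminus A_k$ and $\cl A_{k+1}$, and a multiple of $\sigma+|\nabla u|$ shows that $M(E_k,E_{k+1})<\infty$. For large $k$, every curve from a given continuum $F$ to $E_k$ meets $S_k\subset\overline{B(b,1/k)}$, so $M(E_k,F)\to0$ by (M2). Hence $\{E_k\}$ is a generalized prime chain. It is not canonical, since its impression contains $b$ and no $D_k$ surrounds $b$. This proves the last assertion of the theorem.

Finally, let $\dim H_1(\Om;\mathbb Q)<\infty$. For large $k$ the set $O_k$ contains loops spanning $H_1(\Om;\mathbb Q)$. We claim that $S_k$, and hence $E_k$, is then connected. The relatively closed sets $X=\cl O_k$ and $Y=\Om\setminus O_k$ are connected, cover $\Om$ and intersect in $S_k$. If $S_k$ is disconnected, there is a continuous $\phi:\Om\to[0,1]$ with $\phi(S_k)=\{0,1\}$. Define a continuous map $\Om\to S^1$ by $e^{i\pi\phi}$ on $X$ and $e^{-i\pi\phi}$ on $Y$. It has degree zero on all loops in $O_k$, hence on all loops in $\Om$. So it equals $e^{i\theta}$ for a continuous real function $\theta$. Then $\theta-\pi\phi$ is constant on $X$ and $\theta+\pi\phi$ is constant on $Y$. Thus $\phi$ is constant on $S_k$, a contradiction.
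\end{proof}

The following example shows that, with connected cross-sets, (C) does not imply (A) for all domains.

\begin{ex}\label{ex-cones}
Let $\Lambda_1,\Lambda_2\subset\Hei$ be the dilation cones over two smooth open disks with disjoint closures in $\{|p|=1\}$. For each $j\in\mathbb Z$ join the cones by a tube inside $\{4^j<|p|<2\cdot4^j\}$, so that the resulting domain $\Om$ has smooth boundary away from $0$ and $\infty$. By (M2) we can give the $j$-th tube a neck so narrow that the curves passing through it from $\Lambda_1$ to $\Lambda_2$ have modulus at most $2^{-|j|}$. Then $M(\Lambda_1,\Lambda_2)<\infty$, so (A) fails.

The domain is locally connected at the boundary, and so every boundary point has a canonical chain. Suppose that some prime chain is not canonical. By Remark~\ref{rem-ex} and Lemma~\ref{lem-wf} its impression is $\{0\}$ or $\{\infty\}$. The cases are alike, and we take $\{0\}$. Then $D_l$ does not surround $0$ for large $l$, whence $0\in\overline{E_l}$. Let $V_l$ be the component of $D_{l-1}\cap O_{l+1}$ containing $E_l$. By \eqref{eq-nest}, the moduli between $V_l$, $V_{l+3}$ and $V_{l+6}$ are finite.

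On the other hand, for every sufficiently negative $j$ each of these three domains contains a path crossing the shell $\{\frac52\,4^j\le|p|\le\frac72\,4^j\}$, and two of the paths lie in the same cone. Apply the Loewner property of a fixed smooth domain lying between $\Lambda_i\cap\{\frac52\le|p|\le\frac72\}$ and $\Lambda_i\cap\{2<|p|<4\}$, and dilate. The curves joining the two paths in $\Om\cap\{2\cdot4^j<|p|<4^{j+1}\}$ have modulus at least $c>0$, independent of $j$. These regions are disjoint, so one of the three moduli is infinite. This contradiction proves (C).
\end{ex}

\section{Boundary behavior of quasiconformal mappings}\label{sec-bdry}

In this section $n\ge3$. We use Theorem~\ref{thm-main} to prove the Lindel\"of and Tsuji theorems, and we show that \eqref{eq-aw} can fail.

\begin{defn}
A point $y\in\hG$ is a \emph{principal point} of a prime end $P$ if $E_k\to y$ for some chain $\{E_k\}$ representing $P$. These points form the set $\Pi(P)$. A sequence or an end-cut converging to $b\in\bd\Om\cap\G$ is \emph{nontangential} if its points satisfy $\dist_d(x,\bd\Om)\ge c\,d(x,b)$ for some $c>0$. The cluster set of $f$ along an end-cut $\ga$ at $b$ is denoted by $C_\ga(f,b)$, and the set of limits of $f$ along nontangential sequences by $C_{\rm nt}(f,b)$.
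\end{defn}

In a uniform domain every finite boundary point has a nontangential end-cut, obtained as a limit of uniform curves.

\medskip
\noindent{\bf The Lindel\"of theorem}

\begin{thm}\label{thm-lind}
Let $\Om\subset\G$ be a Loewner domain without isolated boundary points, and let $f$ be a quasiconformal map of $\Om$ onto $\Om'\subset\G$. Then for every $b\in\bd\Om\cap\G$ and every end-cut $\ga$ at $b$,
\[
 C_{\rm nt}(f,b)\subset\Pi(\tilde f(b))\subset C_\ga(f,b).
\]
If $\ga$ is nontangential, the three sets coincide. In particular, $C_{\rm nt}(f,b)=\Pi(\tilde f(b))$ if $\Om$ is uniform.
\end{thm}

\begin{proof}
A chain representing $\tilde f(b)$ is the image of a canonical chain at $b$. The end-cut $\ga$ meets all but finitely many cross-sets of the latter, at points tending to $b$. This gives the second inclusion. For nontangential $\ga$ we have $C_\ga(f,b)\subset C_{\rm nt}(f,b)$. It remains to prove the first inclusion.

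Let $r_k=d(x_k,b)\to0$, $\dist_d(x_k,\bd\Om)\ge2cr_k$ and $f(x_k)\to y$. Then $c\le1/2$ and $y\in\bd\Om'$. Follow a $q$-geodesic from $f(x_k)$ towards $y$ until it reaches $\bd\Om'$. Its preimage leaves every compact subset of $\Om$. Let $T_k$ be the part of the preimage up to its first exit from $B_d(x_k,cr_k)$. Then
\[
 \diam_dT_k\ge cr_k,\qquad r_k/2\le d(\cdot,b)\le2r_k\ \text{ on }T_k,\qquad f(T_k)\to y.
\]
Fix $\eps<d(x_0,b)/2$. For large $k$ the continuum $T_k$ lies in a component $G_k$ of
\[
 A_k=\{x\in\Om:\ r_k^2<d(x,b)<\eps,\ \ q(f(x),y)<\eps\}.
\]
Applying (M2) twice in $\Om$ and once in $\Om'$, and using quasiconformality, we get $M(T_k,\Om\setminus A_k)\to0$.

We claim that for large $k$ the set $G_k$ meets every path $\beta$ in $\Om$ from $x_0$ to $B_d(b,r_k^2)$. Otherwise every curve from $T_k$ to $\beta$ leaves $G_k$, and hence $A_k$. Then \eqref{eq-loew} gives
\[
 \Psi(2/c)\le M(T_k,\beta)\le M(T_k,\Om\setminus A_k),
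\]
which fails for large $k$.

Fix such a $k$ and a connected set $W\subset B_d(b,r_k^2/2)$ surrounding $b$. Apply Lemma~\ref{lem-tri} to $x_0$, a point $x_1\in W$, the set $S=\cl G_k$ and
\[
 V=\{x\in\Om:\ r_k^2/2<d(x,b)<2\eps,\ \ q(f(x),y)<2\eps\}.
\]
Letting $\eps\to0$, we obtain connected, relatively closed sets $E_j\to b$ with $f(E_j)\to y$, such that $\Om\setminus E_j$ has exactly two components. One contains $x_0$ and the other, $D_j$, surrounds $b$. If $\overline{E_j}$ meets $\bd\Om$ for infinitely many $j$, then $y\in\Pi(\tilde f(b))$ by Lemma~\ref{lem-can}(a).

Otherwise, for large $j$, the sets $f(E_j)$ and $\hG\setminus\Om'$ are disjoint and compact. Their union separates $f(x_0)$ from each point of $f(D_j)$, while $\hG\setminus\Om'$ does not. By the Phragm\'en--Brouwer property of the sphere, $f(E_j)$ does. Since $y$ has arbitrarily small neighborhoods with connected complement, $f(D_j)\to y$. So $f$ has the limit $y$ at $b$, and the image of any canonical chain at $b$ converges to $y$.
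\end{proof}

\begin{rem}
Every end-cut at $b$ meets all small spheres centered at $b$. Hence under \eqref{eq-aw} all end-cuts give the same cluster set, and Theorem~\ref{thm-lind} yields the conclusion of \cite[Theorem 5.2]{aw} at every boundary point.
\end{rem}

The next result answers the question raised after that theorem in \cite{aw}. It also shows that the second inclusion in Theorem~\ref{thm-lind} can be strict.

\begin{thm}\label{thm-ex}
Let $B=B_H(0,1)\subset\Hei$ and $b=(1,0)$. There is a bounded quasiconformal map $f$ of $B$ such that
\[
 \limsup_{r\to0}\ \diam_Hf(\bd B_H(b,r)\cap B)\ge1.
\]
Moreover, $\Pi(\tilde f(b))=\{b\}$, while $(2,0)\in C_\ga(f,b)$ for some end-cut $\ga$ at $b$.
\end{thm}

\begin{proof}
Let $\zeta_j=e^{i/j}$, $p_j=(\zeta_j,0)$ and $J_j=\{(s\zeta_j,0):1\le s\le2\}$. Choose small $\delta_j\to0$ such that the closed Heisenberg $\delta_j$-neighborhoods $N_j$ of $J_j$ are pairwise disjoint and miss the $x$-axis. Conjugate the maps of Lemma~\ref{lem-spike} by a left translation and a rotation. We get uniformly quasiconformal embeddings $g_j$ of the half-spaces $\{\operatorname{Re}(z\bar\zeta_j)<1\}\supset B$. The map $g_j$ is the identity outside $B_H(p_j,\delta_j)$, sends the points inside this ball into $N_j$, and has the limit $(2\zeta_j,0)$ at $p_j$.

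Put $f=g_j$ on $B\cap B_H(p_j,\delta_j)$ and $f={\rm id}$ elsewhere in $B$. The map $f$ is bounded. It is injective, because each $g_j$ is injective on $B$ and the $N_j$ are disjoint. Near each point it coincides with some $g_j$, so it is quasiconformal.

Choose $a_j\in B$ so close to $p_j$ that $a_j\to b$ and $f(a_j)\to(2,0)$. If $a_j\in\bd B_H(b,r_j)$, then the same sphere contains the fixed point $(1-r_j,0)$. This gives the first assertion. The radius ending at $b$ is fixed pointwise, so $\Pi(\tilde f(b))=\{b\}$ by Theorem~\ref{thm-lind}. For $\ga$ take an end-cut through the points $a_j$.
\end{proof}

\medskip
\noindent{\bf The Tsuji theorem}
\medskip

Let $C_Q$ be the Sobolev capacity associated with the horizontal Sobolev space $HW^{1,Q}(\G)$. We recall that it is an outer capacity, and we use three further known facts.
\begin{itemize}
\item Composition with a quasiconformal map preserves $HW^{1,Q}_{loc}$ and finiteness of the $Q$-energy \cite[Section 9]{hkst}.
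\item A bounded uniform domain supports a $Q$-Poincar\'e inequality and is an extension domain for $HW^{1,Q}$, see Bj\"orn--Shanmugalingam~\cite{bs}.
\item The averages of a function in $HW^{1,Q}(\G)$ over $B_d(b,r)$ have a finite limit as $r\to0$ for all $b$ outside a set of capacity zero, see Kinnunen--Latvala~\cite{kl}.
\end{itemize}

\begin{thm}\label{thm-tsuji}
Let $f$ be a quasiconformal map of a bounded uniform domain $\Om\subset\G$ without isolated boundary points, and let $A\subset\G$ be any set with $C_Q(A)=0$. Then the set of points $b\in\bd\Om$ at which $f$ has a limit in $A$ along some end-cut has capacity zero.
\end{thm}

\begin{proof}
Choose nonnegative $\phi_j\in HW^{1,Q}(\G)$ of norm at most $2^{-j}$, each equal to $1$ on a neighborhood of $A$. By the first two facts, $u=(\sum_j\phi_j)\circ f$ extends to a nonnegative function in $HW^{1,Q}(\G)$. If $f\to a\in A$ along an end-cut at $b$, then $C_{\rm nt}(f,b)=\{a\}$ by Theorem~\ref{thm-lind}. Hence $u\to\infty$ along every nontangential sequence at $b$. A nontangential end-cut provides balls of radius $cr$ in $B_d(b,r)\cap\Om$ whose distance to $\bd\Om$ is at least $cr$. So the averages of $u$ over $B_d(b,r)$ tend to infinity, and the third fact completes the proof.
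\end{proof}

\appendix
\section{Appendix}

Here we give the two constructions used in Section~\ref{sec-bdry}.

\subsection{Separating sets with two complementary components}

\begin{lem}\label{lem-tri}
Let $n\ge3$ and $S\subset V\subset\Om$, where $S$ is connected and relatively closed in $\Om$, and $V$ is open. Suppose that $S$ separates points $x_0,x_1\in\Om\setminus V$ in $\Om$. Then there is a connected set $E\subset V$, relatively closed in $\Om$, such that $\Om\setminus E$ has exactly two components, one containing $x_0$ and the other $x_1$.
\end{lem}

\begin{proof}
Identify $\G$ with $\R^n$. Take a locally finite triangulation of $\Om$ in which every closed $n$-simplex meeting $S$ lies in $V$. The union $N$ of these simplices is connected. Consider the connected graph whose vertices are all the $n$-simplices, two being adjacent if they share an $(n-1)$-face. Contract to a vertex each component of the subgraph spanned by the simplices that miss $S$. The simplices containing $x_i$ then give a single vertex $v_i$, and $v_0\ne v_1$. Give a vertex color $0$ if it is at least as close to $v_0$ as to $v_1$, and color $1$ otherwise. Both color classes are connected, also in the original graph.

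Let $E$ be the union of the $1$-skeleton of $N$ and all closed $(n-1)$-faces between simplices of different colors. Every such face belongs to a simplex of $N$. So $E\subset N$ is connected and relatively closed. All simplices containing a given point of $\Om\setminus E$ have the same color, and so the colors divide $\Om\setminus E$ into two open sets. Each is connected: since $n\ge3$, the relative interior of a face between simplices of the same color misses $E$.
\end{proof}

\subsection{Quasiconformal spikes in $\Hei$}

The following lemma is a Heisenberg counterpart of the outward spires of Gehring--V\"ais\"al\"a~\cite{gv}. It uses contact flows, as in Kor\'anyi--Reimann~\cite{kr}. Distances in this subsection are Heisenberg distances. Let $H=\{x>0\}$, and let $I_L$ be the segment $[-L,0]$ of the $x$-axis.

\begin{lem}\label{lem-spike}
There is a constant $K$ such that for every small $\delta>0$ there is a $K$-quasiconformal embedding $g:H\to\Hei$ with the following properties. It is the identity outside $B_H(0,\delta)$, it maps $H\cap B_H(0,\delta)$ into the $\delta$-neighborhood of $I_1$, and $g(p)$ tends to the point $-1$ of the $x$-axis as $p\to0$.
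\end{lem}

\begin{proof}
Use the coordinates $(x,y,w)$ with $w=(t+2xy)/4$. The contact form is a multiple of $\theta=dw-y\,dx$, the fields $\bd_x+y\bd_w$ and $\bd_y$ form an orthonormal horizontal frame, and translations in $x$ are isometries. A smooth contact embedding is quasiconformal if its horizontal differential has bounded dilatation \cite{kr}. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

\smallskip
\emph{Step 1: folding $H$ into a cone.} For a smooth function $h$ the field
\[
 V_h=-h_y\bd_x+(h_x+yh_w)\bd_y+(h-yh_y)\bd_w
\]
satisfies $\mathcal L_{V_h}\theta=h_w\theta$, so its flow is contact. On $\Hei\setminus\{0\}$ let $V^0$ and $V$ correspond to $h=-y|p|$ and $h=-y|p|\chi(|p|)$. The field $V^0$ is dilation invariant and agrees with $V$ near $0$. Hence the derivatives of $\log|p|$ and $x/|p|$ along both fields are bounded, and both flows are complete. Let $F^0$ and $F$ be the flow maps at a small positive time, chosen so that
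\[
 U:=F(H)\subset\{x>-|p|/2\}.
\]
The map $F$ has bounded dilatation, since it commutes with dilations near $0$ and is the identity for $|p|\ge1$.

On $\{x=0\}\setminus\{0\}$ we have $V^0x=|p|+y^4/|p|^3>0$. Thus $F^0$ maps $\{x\ge0\}\setminus\{0\}$ into $H$ and, by compactness and homogeneity, into a cone $\Lambda=\{0<|p|\le Ax\}$. Therefore $U\cap B_H(0,r_0)\subset\Lambda$ for some $r_0>0$. Conjugating $F$ by a dilation, we can make $r_0$ as large as we wish without changing $A$. Then $F$ is the identity outside a ball $B_H(0,R)$ with $R\ge r_0$.

\smallskip
\emph{Step 2: stretching the cone.} For $0<\eps<1$ define, on $H$,
\[
 \varphi(x)=x-\int_x^\infty\frac{\chi(\tau)}{\tau+\eps}\,d\tau,\qquad
 \Phi(x,y,w)=\big(\varphi,\ \varphi'y+2\varphi''w,\ (\varphi')^2w\big).
\]
The map $\Phi$ is injective, is the identity for $x\ge1$, and satisfies $\Phi^*\theta=(\varphi')^2\theta$. Its horizontal differential is
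\[
 \begin{pmatrix}\varphi'&0\\3\varphi''y+2\varphi'''w&\varphi'\end{pmatrix}.
\]
From $\varphi'=1+\chi(x)/(x+\eps)$ we get $x|\varphi''|+x^2|\varphi'''|\le C\varphi'$, and $x\varphi'\le2$ for $x\le1$, uniformly in $\eps$. On $\Lambda$ we have $|y|\le Ax$ and $|w|\le A^2x^2$. So the dilatation of $\Phi$ on $\Lambda$ is bounded independently of $\eps$. Moreover, $\Phi(\Lambda\cap\{x<1\})$ lies in $\{x<1\}$ and within a distance $C_1$ of $I_L$, where $L=-\varphi(0)$ and $C_1$ depends only on $A$ and $\chi$.

Fix $r_0>\max\{A,4C_1\}$. Let $\Phi_1=\Phi$ on $U\cap B_H(0,r_0)$ and $\Phi_1={\rm id}$ on the rest of $U$. This map is smooth, as it differs from the identity only on $T=U\cap B_H(0,r_0)\cap\{x<1\}\subset B_H(0,A)$. A point $p\in\Phi(T)$ satisfies $x\le2C_1-|p|$. If also $p\in U$, then $|p|<4C_1$, and so $p\in T$. Hence $\Phi_1$ is injective.

The embedding $\Phi_1\circ F$ of $H$ has dilatation bounded independently of $\eps$. It is the identity outside $B_H(0,R)$, maps $H\cap B_H(0,R)$ into the $R$-neighborhood of $I_L$, and has the limit $(-L,0,0)$ at $0$. Since $L$ depends continuously on $\eps$ and $L\to\infty$ as $\eps\to0$, conjugation by the dilation with factor $1/L$ gives the lemma with $\delta=R/L$.
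\end{proof}

\end{document}
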